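# Maximal instability of nearest point maps: generic norms, non-compact sets and nonseparable spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Medina and Quilis gave every infinite-dimensional separable Banach space a locally uniformly rotund norm for which no non-singleton compact convex set has a uniformly continuous nearest point map. We show that this failure holds for a generic norm, that it extends far beyond compact convex sets, and that the modulus of continuity is as large as possible. If the dual is separable, it holds simultaneously for all sets of codimension at least two, which is sharp. We also remove separability from their theorem. On $\ell_p$ we construct a norm for which uniform continuity on bounded sets fails for every non-singleton set of infinite codimension, which is again sharp.

## 1. Known and new results

Throughout, $(X,\|\cdot\|)$ is a real Banach space with closed unit ball $B_X$. LUR means locally uniformly rotund (locally uniformly convex). The equivalent norms on $X$ form a complete metric space $\mathcal N(X)$ under
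$$d(M,N)=\sup_{x\ne0}|\log(M(x)/N(x))|.$$
We write $B_N(x,t)$ for closed $N$-balls.

An *$N$-nearest point map* onto a nonempty set $C\subset X$ is any map $P:X\to C$ with $N(x-Px)\le N(x-c)$ for all $x\in X$ and $c\in C$. Its modulus of continuity on $U\subset X$ is
$$\omega_P(t;U)=\sup\{N(Px-Px'):x,x'\in U,\ N(x-x')\le t\}.$$
Trivially, $\omega_P(t;U)\le\operatorname{diam}_NC$.

### Previous results

The strongest result of this kind known to me is due to Medina and Quilis [MQ].

> Every infinite-dimensional separable Banach space is $(1+\varepsilon)$-isomorphic to an LUR space in which the nearest point map onto every non-singleton compact convex set is continuous but not uniformly continuous.

They also observe that the failure occurs on a bounded set.

Other negative results concern particular spaces. Berdyshev [B] showed that metric projections onto nontrivial finite-dimensional subspaces of $L_1[a,b]$ are not uniformly continuous. Borodin, Druzhinin and Chesnokova [BDC] showed that a finite-dimensional subspace of $L_p$, $1<p<\infty$, $p\neq2$, has a Lipschitz nearest point map exactly when its elements are supported on finitely many atoms.

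In the positive direction, nearest point maps onto closed convex subsets of uniformly convex spaces are uniformly continuous on bounded sets; see [P].

### New results

For a nonempty set $C\subset X$, put
$$\Delta(C)=\overline{\operatorname{conv}}(C-C),\qquad \operatorname{codim}C=\dim\big(X/\operatorname{span}\Delta(C)\big).$$
The span is algebraic: we do not take its closure. For closed subspaces this is the usual codimension.

Compact subsets of infinite-dimensional spaces, and weakly compact subsets of nonreflexive spaces, have infinite codimension. Otherwise $X$ would be a countable union of compact, respectively weakly compact, sets, contrary to Baire's theorem.

**Theorem A.** *Let $X$ be separable. There is a residual set of norms $N\in\mathcal N(X)$ with the following property. Let $C\subset X$ have $\operatorname{codim}C\ge2$, and suppose that $X^*$ is separable or that $C$ is weakly compact. Then every $N$-nearest point map $P$ onto $C$ satisfies*
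$$\omega_P(t;X)=\operatorname{diam}_NC\qquad\text{for all }t>0.$$

The set $C$ need not be convex, and when $X^*$ is separable it need not be bounded. By (F1) below, a generic norm on a separable space is LUR, so Theorem A contains the theorem of [MQ]. It also applies in finite dimensions. On superreflexive spaces the norm can be taken uniformly convex.

**Theorem B.** *For each $\varepsilon\in(0,1)$ there is $L<\infty$ such that every infinite-dimensional Banach space $X$, separable or not, has a norm $N$ with $\|\cdot\|\le N\le(1+\varepsilon)\|\cdot\|$ and the following properties.*

1. *If $X$ admits an equivalent LUR (respectively strictly convex) norm, then $N$ is LUR (respectively strictly convex).*
2. *Let $K$ be compact with at least two points, and let $t>0$. There is $x_0$ with $\operatorname{dist}_N(x_0,K)\le L\operatorname{diam}_NK$ such that every $N$-nearest point map onto $K$ sends $B_N(x_0,t)$ onto a $t$-dense subset of $K$.*
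3. *If moreover $K$ is convex and $N$ is strictly convex, the nearest point map onto $K$ is continuous, but is not uniformly continuous on any neighbourhood of any point of $K$.*

By (2), $\omega_P(t;U)=\operatorname{diam}_NK$ for all $t>0$ on a single bounded set $U$.

**Theorem C.** *Let $1<p<\infty$ and $\varepsilon\in(0,1)$. There are an LUR norm $N$ on $\ell_p$ with $\|\cdot\|_p\le N\le(1+\varepsilon)\|\cdot\|_p$, and $L<\infty$, with the following property. If $C\subset\ell_p$ has infinite codimension and $P$ is an $N$-nearest point map onto $C$, then*
$$\omega_P\big(t;B_N(a,L\,N(a-b))\big)\ge N(a-b)\qquad(a,b\in C,\ t>0).$$

### Sharpness

Codimension two cannot be lowered in Theorem A. For every norm $N$, the unit ball has a 2-Lipschitz nearest point map, the radial projection. If $f(z)=N(z)=N^*(f)=1$, then $x\mapsto x-f(x)z$ is a linear nearest point map onto $\ker f$. Consequently:

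> For a generic norm on a separable reflexive space, a closed subspace has a uniformly continuous nearest point map if and only if it is $\{0\}$, a hyperplane, or the whole space.

Infinite codimension cannot be lowered in Theorem C. In a reflexive LUR space, nearest point maps onto closed convex sets exist and are unique and continuous. If $Y$ is a closed subspace of finite codimension, then $x-Px$ is a continuous function of $x+Y\in X/Y$. It is therefore uniformly continuous on bounded sets. Consequently:

> For the norm of Theorem C, the nearest point map onto a nonzero closed subspace is uniformly continuous on bounded sets if and only if the subspace has finite codimension.

Theorems B and C cannot be made generic, because a generic norm on $\ell_p$ is uniformly convex. I do not know whether weak compactness can be dropped from Theorem A when $X^*$ is nonseparable.

### Results used

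Besides textbook functional analysis, we use three facts.

**(F1)** ([FZZ]; see [DGZ, Chapter II].) If $X$ admits an equivalent strictly convex, LUR, or uniformly convex norm, then the norms of that type are residual in $\mathcal N(X)$. By Kadets' theorem, every separable space admits an equivalent LUR norm.

**(F2)** (Josefson [J], Nissenzweig [N].) If $\dim X=\infty$, then $X^*$ contains a weak\*-null sequence of unit vectors.

**(F3)** (Odell and Schlumprecht [OS, Section 3].) For $1<p<\infty$ and $\theta>0$, the space $\ell_p^*$ has an asymptotic biorthogonal system with constant $\theta$. That is, there are sets $A_n$ of unit vectors in $\ell_p^*$ and sets $A_n^*\subset B_{\ell_p}$, $n\in\mathbb N$, such that:

- each $A_n$ is at distance zero from the unit sphere of every infinite-dimensional closed subspace of $\ell_p^*$;
- for each $f\in A_n$ there is $z\in A_n^*$ with $f(z)>1-\theta$;
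- $|f(z)|<\theta$ whenever $f\in A_m$, $z\in A_n^*$ and $m\ne n$.

## 2. Two general lemmas

Let $D\subset X$ be bounded, closed, convex and symmetric, and write $|f|_D=\sup_D|f|$. Call $\Phi\subset X^*$ *adapted to $D$* in either of the following cases:

- $\Phi$ is norm dense in $X^*$;
- $D$ is weakly compact, and $\Phi$ is the rational linear span of a set that separates the points of $X$.

**Lemma 1.** *Let $d_1,\dots,d_m$ be linearly independent modulo $\operatorname{span}D$, and let $\delta>0$.*

*(a) There is an $m$-dimensional subspace $W\subset X^*$ with $|f|_D\le\delta\|f\|$ for all $f\in W$.*

*(b) If $\Phi$ is adapted to $D$, $g\in X^*$ and $\alpha_1,\dots,\alpha_m\in\mathbb R$, there is $\phi\in\Phi$ with $|\phi-g|_D<\delta$ and $|\phi(d_k)-\alpha_k|<\delta$ for all $k$.*

*Proof.* For $R>0$, the set $RD+\operatorname{span}\{d_l:l\ne k\}$ is closed, convex and symmetric, and does not contain $d_k$. Separation gives $h_k\in X^*$ with $h_k(d_k)=1$, $h_k(d_l)=0$ for $l\ne k$, and $|h_k|_D\le1/R$.

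Every $f\in W=\operatorname{span}\{h_k\}$ equals $\sum f(d_k)h_k$. Hence $|f|_D\le\|f\|\sum\|d_k\|/R$, which gives (a) for large $R$.

For large $R$, the functional $g+\sum(\alpha_k-g(d_k))h_k$ satisfies the inequalities in (b). It remains to approximate it by an element of $\Phi$, uniformly on $D'=D+\sum[-d_k,d_k]$. This is immediate if $\Phi$ is norm dense.

In the other case, $D'$ is weakly compact, convex and symmetric. The real span of $\Phi$ is weak\* dense. By the Mackey–Arens theorem, it is also dense for uniform convergence on such sets. Finally, $\Phi$ is norm dense in its real span. ∎

For a set $C$, put $D_C=\Delta(C)\cap B_X$. Then $\operatorname{span}D_C=\operatorname{span}\Delta(C)$, and
$$|f(y)|\le\max\{1,\|y\|\}\,|f|_{D_C}\qquad(y\in C-C).\tag{1}$$
If $C$ is weakly compact, so is $D_C$, by Krein's theorem.

Given $N$ and $C$, say that $u\in X$ **$\delta$-pins** $\phi\in X^*$ if
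$$y\in C-C\ \text{ and }\ N(u+y)\le N(u)\quad\Longrightarrow\quad|\phi(y)|\le\delta.$$
Taking $y=a-P(a+u)$, we see that every nearest point map $P$ onto $C$ then satisfies
$$|\phi(a-P(a+u))|\le\delta\qquad(a\in C).\tag{2}$$

**Lemma 2.** *Let $N\in\mathcal N(X)$, let $\operatorname{codim}C\ge1$, and let $\Phi$ be adapted to $D_C$. For each $\phi\in\Phi$, let $Q_\phi$ be a dense subset of $\ker\phi$. Given $a,b\in C$ and $t>0$, there are $\phi\in\Phi\setminus\{0\}$ and $w\in Q_\phi$ with $N(a-b-w)<t$ and the following property.*

*If $u$ and $u+w$ both $(t/5)$-pin $\phi$, then the points $x=a+u$ and $x'=b+u+w$ satisfy*
$$N(x-x')<t,\qquad N(Px-Px')>N(a-b)-t$$
*for every $N$-nearest point map $P$ onto $C$.*

*Proof.* Put $v=a-b$ and $\delta=t/5$. Choose $g\in X^*$ with $|g|\le N$ and $g(v)=N(v)$. Choose $e\notin\operatorname{span}D_C$ with $N(e)<t$. By Lemma 1(b) and (1), there is $\phi\in\Phi$ with $\phi(e)>N(v)+\delta$ and
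$$|\phi(y)-g(y)|\le\delta\quad\text{whenever }y\in C-C,\ N(y)\le N(v).\tag{3}$$

Thus $|\phi(v)|<\phi(e)$. The vector $v-\frac{\phi(v)}{\phi(e)}e$ lies in $\ker\phi$, at distance less than $t$ from $v$. So we can choose $w\in Q_\phi$ with $N(v-w)<t$. Note that $x-x'=v-w$.

Let $v'=Px-Px'\in C-C$. By (2) and (3),
$$\phi(v')\ge\phi(v)-2\delta\ge N(v)-3\delta.$$
If $N(v')>N(v)$, we are done. Otherwise (3) gives $N(v')\ge g(v')\ge N(v)-4\delta$. ∎

## 3. Generic norms: proof of Theorem A

We smooth a norm in one direction $w\in\ker\phi$, and then add a small multiple of $|\phi|$. Perturbations by absolute values of functionals also underlie Read's space without proximinal subspaces of codimension two [R]. The essential point here is that one perturbation works for all sets $C$ at once.

**Proposition 3.** *Let $\phi\in X^*$, $w\in\ker\phi$ and $\delta>0$. Let $\mathcal G(\phi,w,\delta)$ be the set of $N\in\mathcal N(X)$ such that, for every $C$ with $\operatorname{codim}C\ge2$, there is $z$ for which $z$ and $z+w$ both $\delta$-pin $\phi$. Then $\mathcal G(\phi,w,\delta)$ has dense interior.*

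*Proof.* **Step 1: the perturbation.** Given $N_1\in\mathcal N(X)$ and $\Lambda,\tau>0$, define
$$N_0(x)=\inf_{s\in\mathbb R}\big(N_1(x-sw)^2+\Lambda s^2\big)^{1/2},\qquad M=N_0+\tau|\phi|.$$
The function $N_0$ is a quotient norm of $X\oplus_2\mathbb R$. By Cauchy–Schwarz,
$$N_0\le N_1\le(1+N_1(w)^2/\Lambda)^{1/2}N_0.$$
So $M$ is arbitrarily close to $N_1$ when $\Lambda$ is large and $\tau$ is small. It suffices to show that $M$ is an interior point of $\mathcal G(\phi,w,\delta)$.

Using $s\pm1$ in the infima defining $N_0(x\pm w)$ gives
$$N_0(x+w)^2+N_0(x-w)^2\le2N_0(x)^2+2\Lambda.$$
Therefore, for $x\ne0$,
$$N_0(x+w)+N_0(x-w)\le2\sqrt{N_0(x)^2+\Lambda}\le2N_0(x)+\frac{\Lambda}{N_0(x)}.\tag{4}$$

Fix
$$\lambda\ge\max\Big\{1,\ N_0(w),\ \frac{\Lambda+5}{\tau\delta}\Big\}.$$
Let $N$ be any norm with $e^{2d(M,N)}<1+\lambda^{-2}$. We show that $N\in\mathcal G(\phi,w,\delta)$.

**Step 2: the choice of $z$.** Let $\operatorname{codim}C\ge2$. By Lemma 1(a) and (1), there is a two-dimensional $W\subset X^*$ whose unit circle $S=\{f\in W:N_0^*(f)=1\}$ satisfies
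$$|f(y)|\le1/\lambda\qquad(f\in S,\ y\in C-C,\ N_0(y)\le6\lambda).\tag{5}$$

Some $f\in S$ satisfies $N_0^*(f+s\phi)\ge1$ for all $s\in\mathbb R$. This is the simplest case of the Krein–Krasnosel'skii–Milman lemma. Indeed, the set
$$O=\{f\in S:N_0^*(f+s\phi)<1\text{ for some }s>0\}$$
is open in $S$, and convexity shows that $O\cap(-O)=\emptyset$. Since $S$ is connected, some $f$ lies outside $O\cup(-O)$.

By Hahn–Banach, the restriction of this $f$ to $(\ker\phi,N_0)$ has norm one. Choose $z\in\ker\phi$ with
$$N_0(z)=\lambda,\qquad f(z)\ge\lambda-1/\lambda.$$
From (4) and $N_0(z-w)\ge f(z-w)$ we get
$$N_0(z+w)\le2\lambda+\frac\Lambda\lambda-f(z-w)\le f(z+w)+\frac{\Lambda+2}{\lambda}.$$
Thus both $u=z$ and $u=z+w$ satisfy
$$\phi(u)=0,\qquad M(u)\le2\lambda,\qquad M(u)\le f(u)+\frac{\Lambda+2}{\lambda}.$$

**Step 3: pinning.** Let $u$ be either of these points. Suppose that $y\in C-C$ and $N(u+y)\le N(u)$. Then
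$$M(u+y)\le(1+\lambda^{-2})M(u)\le M(u)+2/\lambda\le4\lambda.$$
Hence $N_0(y)\le6\lambda$, and (5) applies. We obtain
$$f(u)-\frac1\lambda+\tau|\phi(y)|\le f(u+y)+\tau|\phi(u+y)|\le M(u+y)\le f(u)+\frac{\Lambda+4}{\lambda}.$$
So $|\phi(y)|\le(\Lambda+5)/(\tau\lambda)\le\delta$. ∎

*Proof of Theorem A.* If $X^*$ is separable, let $\Phi$ be a countable dense subset of $X^*$. Otherwise let $\Phi$ be the rational span of a countable set of functionals separating the points of $X$. In both cases $\Phi$ is adapted to $D_C$ for every $C$ in the theorem.

Choose countable dense sets $Q_\phi\subset\ker\phi$. By Proposition 3, the set
$$\bigcap_{\phi\in\Phi}\ \bigcap_{w\in Q_\phi}\ \bigcap_{k\in\mathbb N}\mathcal G(\phi,w,1/k)$$
is residual. Let $N$ belong to it. For $a,b\in C$ and $0<t'\le t$, Lemma 2 gives $\omega_P(t;X)>N(a-b)-t'$. Let $t'\to0$ and take the supremum over $a,b$. ∎

## 4. A gluing lemma

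The device of taking a locally finite supremum of LUR norms comes from [MQ]. So does the use of (F2) in the next section.

**Lemma 4.** *Let $r>0$, and let $(p_n)_{n\ge1}$ be seminorms with $p_n\le2\|\cdot\|$ and $\limsup_np_n(x)\le\|x\|$ for every $x$. There is a norm $N$ with*
$$\max\Big\{\|x\|,\sup_np_n(x)\Big\}\le N(x)\le\max\Big\{(1+r)\|x\|,\sup_n(1+r/n)p_n(x)\Big\}.\tag{6}$$
*It can be chosen LUR (respectively strictly convex) if $X$ admits such an equivalent norm.*

*Proof.* If no rotundity is required, use the left side of (6).

Suppose that $X$ admits an LUR norm, and put $M_n=\max\{\|\cdot\|,p_n\}$. By (F1), there are LUR norms $N_0,N_1,\dots$ with
$$(1+r/2)\|\cdot\|\le N_0\le(1+r)\|\cdot\|,\qquad M_n\le N_n\le(1+r/n)M_n\quad(n\ge1).$$
Then $N=\sup_{n\ge0}N_n$ satisfies (6).

For $x\neq0$ we have $\limsup_nN_n(x)\le\|x\|<N_0(x)$. The norms $N_n$ have a common Lipschitz constant. Hence, on some ball $U$ centred at $x$, the norm $N$ is the maximum of finitely many of them.

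Suppose that $N(x)=N(y_k)=1$ and $N(x+y_k)\to2$. By convexity, the minimum of $N$ on $[x,y_k]$ tends to $1$. Fix $\theta\in(0,1)$ so small that every $y_k'=x+\theta(y_k-x)$ lies in $U$. Each subsequence has a further subsequence along which, for one fixed $j$,
$$N_j\Big(\frac{x+y_k'}2\Big)=N\Big(\frac{x+y_k'}2\Big)\to1.$$
Since $N_j(x),N_j(y_k')\le1$ and $N_j$ is LUR, we have $y_k'\to x$ along this subsequence. Thus $y_k\to x$.

For strict convexity, use strictly convex $N_n$ and a constant sequence $(y_k)$. ∎

## 5. Arbitrary Banach spaces: proof of Theorem B

In this section $\dim X=\infty$. We first show that a small change of norm can reproduce any continuous seminorm asymptotically.

**Proposition 5.** *For each $\varepsilon\in(0,1)$ there is $r\in(0,1)$, independent of $X$, with the following property. For every continuous seminorm $q$ on $X$ there are a norm $N$ with $\|\cdot\|\le N\le(1+\varepsilon)\|\cdot\|$, vectors $z_n\in2B_X$, and constants $\kappa,c>0$ such that*
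$$N(z_n+y)\longrightarrow\kappa+c\,q(y)\tag{7}$$
*uniformly on compact subsets of $rB_X$. The norm $N$ can be chosen to satisfy Theorem B(1).*

*Proof.* Put $\eta=\varepsilon/5$. We first construct vectors $z_n$ and a weak\*-null sequence of unit functionals $f_n$ with
$$f_n(z_n)=1,\qquad\|z_n\|\le1+3\eta,\qquad|f_m(z_n)|\le1-\eta\quad(m\ne n).\tag{8}$$

Take $(g_k)$ from (F2), and vectors $x_k$ with $g_k(x_k)=1$ and $\|x_k\|\to1$. Suppose that $z_m,f_m$ have been chosen for $m<n$. Choose an infinite set $J$ along which $f_m(x_k)\to\alpha_m\in[-1,1]$ for each $m<n$. Consider
$$z=\frac{x_k-2\eta x_j}{1-2\eta g_k(x_j)}\qquad(j,k\in J,\ k\text{ large}).$$
Then $g_k(z)=1$. Let first $k\to\infty$ and then $j\to\infty$. The upper limit of $\|z\|$ is at most $1+2\eta$. For $m<n$, we have $f_m(z)\to(1-2\eta)\alpha_m$ and $g_k(z_m)\to0$. So we can take $z_n=z$ and $f_n=g_k$ for suitable $j$ and $k\ge n$. This proves (8).

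Put $\kappa=1+4\eta$. Choose $r\in(0,1)$ so small that
$$(1+r)(\kappa+r)\le1+\varepsilon,$$
$$(1+r)\max\{1+3\eta+r,\ \kappa(1-\eta+r)+3r\}\le\kappa(1-r).$$
This is possible because both inequalities are strict at $r=0$. Choose $c>0$ with $cq\le\frac r3\|\cdot\|$, and define
$$p_n(x)=\kappa|f_n(x)|+c\,q(x-f_n(x)z_n).$$
The second term is at most $r\|x\|$, so Lemma 4 applies. The resulting norm satisfies $\|\cdot\|\le N\le(1+\varepsilon)\|\cdot\|$.

Let $x=z_n+y$ with $\|y\|\le r$. By (8),
$$p_n(x)\ge\kappa(1-r),\qquad\|x\|\le1+3\eta+r,\qquad p_m(x)\le\kappa(1-\eta+r)+3r\quad(m\ne n).$$
By (6) and the choice of $r$, it follows that $p_n(x)\le N(x)\le(1+r/n)p_n(x)$. Finally,
$$p_n(z_n+y)=\kappa(1+f_n(y))+c\,q(y-f_n(y)z_n),$$
and $f_n\to0$ uniformly on compact sets. This proves (7). ∎

The next lemma replaces separability. It is a weak form of Plichko's theorem on bounded total biorthogonal systems, and we prove it directly.

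**Lemma 6.** *There are an infinite biorthogonal system $(e_i,e_i^*)_{i\in I}$ with $\|e_i\|=1$ and $\|e_i^*\|\le3$, and a set $T\subset X^*$ of cardinality $|I|$ that separates the points of $X$.*

*Proof.* By Zorn's lemma, take a maximal biorthogonal system with these bounds. Let $Y=\overline{\operatorname{span}}\{e_i\}$. Choose $G\subset B_{X^*}$ with $\|y\|\le2\sup_{g\in G}|g(y)|$ for all $y\in Y$. We can take $G$ finite if $I$ is finite, and $|G|\le|I|$ otherwise. Put $T=G\cup\{e_i^*:i\in I\}$.

Suppose that a unit vector $x$ is annihilated by $T$. For $y\in Y$ we then have $\|y\|\le2\|x-y\|$, and so $1\le3\|x-y\|$. Hahn–Banach gives $x^*$ vanishing on $Y$, with $x^*(x)=1$ and $\|x^*\|\le3$. Adding $(x,x^*)$ to the system contradicts maximality.

So $T$ separates points. Since $\dim X=\infty$, the set $T$ is infinite, and hence so is $I$. ∎

### The norm

Let $\Phi$ be the rational span of $T$. Let $\mathcal S$ be the family of seminorms $s=\max_{j\le l}|\phi_j|$, where $l\in\mathbb N$ and $\phi_j\in\Phi$. Since $|\mathcal S|\le|I|$, there are pairwise disjoint infinite sets $I_s\subset I$, $s\in\mathcal S$. Choose $c_s>0$ with $c_ss\le\frac18\|\cdot\|$, and define
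$$q(x)=\sup\big\{|(e_i^*-e_j^*)(x)|+c_ss(x):s\in\mathcal S,\ i,j\in I_s,\ i\ne j\big\}.$$
This is a seminorm with $q\le7\|\cdot\|$. Take $r,N,z_n,\kappa,c$ from Proposition 5. Then B(1) holds. Put $L_0=20(6/r+2)$.

**Lemma 7.** *Let $s\in\mathcal S$, let $R,\delta>0$, and let $A\subset RB_X$ be compact. There are $u\in L_0RB_X$, $\beta\in\mathbb R$ and $\tau>0$ with*
$$|N(u+y)-\beta-\tau s(y)|\le\tau\delta\qquad(y\in A).$$

*Proof.* By homogeneity, assume that $R=1/20$. Let $i\ne j$ belong to $I_s$, let $y\in A$, and consider the supremum defining $q(e_i-e_j+y)$.

The term belonging to the pair $\{i,j\}$ is at least $2-0.3=1.7$. Any other pair shares at most one index with $\{i,j\}$, so its term is at most $1+0.3+2.05/8<1.7$. Hence
$$q(e_i-e_j+y)=2+(e_i^*-e_j^*)(y)+c_ss(e_i-e_j+y).$$

The restrictions $e_i^*|_A$ form a totally bounded subset of $C(A)$, by Arzelà–Ascoli. The vectors $e_i$ form a totally bounded set for $s$, because $s$ involves finitely many functionals. Since $I_s$ is infinite, we can choose $i\ne j$ in $I_s$ with
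$$\sup_A|e_i^*-e_j^*|+c_ss(e_i-e_j)\le c_s\delta/2.$$
Then $|q(e_i-e_j+y)-2-c_ss(y)|\le c_s\delta/2$ on $A$.

Apply (7) to the vectors $\frac r3(e_i-e_j+y)\in rB_X$, and multiply by $3/r$. Uniformly for $y\in A$,
$$N\big(\tfrac3rz_n+e_i-e_j+y\big)\longrightarrow\tfrac{3\kappa}r+c\,q(e_i-e_j+y).$$
Take $u=\frac3rz_n+e_i-e_j$ with $n$ large, $\beta=3\kappa/r+2c$ and $\tau=cc_s$. ∎

### Proof of B(2)

We may assume that $t\le\operatorname{diam}_NK$. Put $\delta=t/16$. Fix $a_0\in K$ and a $t/2$-net $a_1,\dots,a_m$ in $(K,N)$. By compactness, there are functionals $g_1,\dots,g_l$ with
$$N(y)\le\max_j|g_j(y)|+\delta\qquad(y\in K-K).$$

Since $K$ has infinite codimension, there are $d_1,\dots,d_m$, linearly independent modulo $\operatorname{span}\Delta(K)$, with $N(d_k)<t$. The set $\Delta(K)$ is compact, so $\Phi$ is adapted to it. Lemma 1(b) gives $\phi_j\in\Phi$ with
$$|\phi_j-g_j|_{\Delta(K)}<\delta,\qquad|\phi_j(d_k)-g_j(a_k-a_0)|<\delta\quad(1\le k\le m).$$
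The seminorm $s=\max_j|\phi_j|$ therefore satisfies
$$N\le s+2\delta\ \text{ on }K-K,\qquad s(a_0+d_k-a_k)\le2\delta.\tag{9}$$

Apply Lemma 7 to $s$, $\delta$, $A=\bigcup_k(a_0+d_k-K)$ and $R=2\operatorname{diam}_NK$. Put $x_0=a_0+u$ and $L=4L_0$. Then $N(x_0-a_0)\le L\operatorname{diam}_NK$.

Let $P$ be any nearest point map onto $K$, and put $b_k=P(x_0+d_k)$. Then
$$N(u+a_0+d_k-b_k)\le N(u+a_0+d_k-a_k).$$
Lemma 7 and (9) give
$$s(a_0+d_k-b_k)\le s(a_0+d_k-a_k)+2\delta\le4\delta.$$
Hence $s(a_k-b_k)\le6\delta$, and $N(a_k-b_k)\le8\delta=t/2$. So the points $b_k\in P(B_N(x_0,t))$ form a $t$-net in $K$. ∎

### Proof of B(3)

Strict convexity makes the nearest point map $P$ unique, and compactness then makes it continuous.

Fix $a\in K$ and $\rho>0$. Choose $b\in K$ with $0<N(a-b)<\rho/2$, and put $K'=K\cap B_N(a,\rho)$. For $0<t<\rho/2$, apply B(2) to $K'$. It gives $x,x'\in B_N(a,(2L+2)\rho)$ with $N(x-x')\le2t$ whose nearest points in $K'$ are within $t$ of $a$ and $b$, respectively.

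These nearest points lie in the interior of $B_N(a,\rho)$. They are therefore local minimizers on $K$ of the convex functions $N(x-\cdot)$ and $N(x'-\cdot)$, and hence global minimizers. Thus $N(Px-Px')\ge N(a-b)-2t$.

Letting $t\to0$ shows that $P$ is not uniformly continuous on $B_N(a,(2L+2)\rho)$. Since $\rho$ was arbitrary, the proof is complete. ∎

## 6. Sets of infinite codimension: proof of Theorem C

Let $X=\ell_p$. For a unit functional $f$, let $z_f$ be the unique unit vector with $f(z_f)=1$. It has the same support as $f$. By uniform convexity, there is $\theta\in(0,1/8)$ such that, for all unit $f$,
$$z\in B_X,\ f(z)>1-2\theta\quad\Longrightarrow\quad\|z-z_f\|\le1/4.$$

Take $A_n,A_n^*$ from (F3). Let $F_n$ be the set of unit functionals $f$ supported in $\{n+1,n+2,\dots\}$ with $\operatorname{dist}(f,A_n)<\theta$. We need two properties of these sets.

First,
$$|f'(z_f)|\le1/2\qquad(f\in F_n,\ f'\in F_m,\ m\ne n).\tag{10}$$
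Indeed, some $z\in A_n^*$ has $f(z)>1-2\theta$. Then $\|z-z_f\|\le1/4$ and $|f'(z)|<2\theta<1/4$.

Second, if $\operatorname{codim}C=\infty$, then
$$\inf_{f\in F_n}|f|_{D_C}=0\qquad\text{for every }n.\tag{11}$$
To see this, note that every $(k+1)$-dimensional subspace of $\ell_p^*$ contains a unit functional supported beyond $k$. By Lemma 1(a), there are such functionals with $|\cdot|_{D_C}$ arbitrarily small. By approximation, they can be taken finitely supported.

Given $\sigma>0$, we can therefore choose disjointly supported unit functionals $h_j$, supported beyond $n$, with $|h_j|_{D_C}\le2^{-j}\sigma$. Every unit vector $f$ in their closed span has coefficients of modulus at most one, so $|f|_{D_C}\le\sigma$. By (F3), one such $f$ belongs to $F_n$. This proves (11).

### The norm

Let $\Phi$ be the set of finitely supported rational functionals, which is norm dense in $\ell_p^*$. Let $Q_\phi$ be the set of finitely supported vectors in $\ker\phi$, which is dense in $\ker\phi$. List the nonzero elements of $\Phi$ as $(\phi_n)$, each occurring infinitely often.

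Put $\kappa=1+\varepsilon/2$. Choose $r\in(0,1)$ so small that
$$(1+r)(\kappa+r)\le1+\varepsilon,\qquad(1+r)\max\{1+r,\ \kappa(\tfrac12+r)+2r\}\le\kappa.$$
Define
$$p_n(x)=\kappa\sup_{f\in F_n}|f(x)|+r\,\frac{|\phi_n(x)|}{\|\phi_n\|}.$$
For fixed $x$, the first term tends to zero because $F_n$ is supported beyond $n$. Lemma 4 gives an LUR norm $N$ satisfying (6). In particular, $\|\cdot\|\le N\le(1+\varepsilon)\|\cdot\|$.

### The estimate

Let $\operatorname{codim}C=\infty$, and let $a\ne b$ be points of $C$. The assertion is invariant under dilations, so assume that $N(a-b)=r/2$. Let $0<t<r/2$, and take $\phi,w$ from Lemma 2. Then $\|w\|\le N(w)<r$.

Choose a large $n$ such that $\phi_n=\phi$ and both $\phi$ and $w$ are supported in $\{1,\dots,n\}$. By (11), choose $f\in F_n$ with $|f|_{D_C}\le1/n$.

Let $u$ be $z_f$ or $z_f+w$. The support conditions and $\phi(w)=0$ give
$$f(u)=1,\qquad\phi(u)=0,\qquad p_n(u)=\kappa.$$
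Also $\|u\|\le1+r$, and (10) gives $p_m(u)\le\kappa(\frac12+r)+2r$ for $m\ne n$. Hence, by (6),
$$N(u)\le\kappa(1+r/n)\le2.$$

Suppose that $y\in C-C$ and $N(u+y)\le N(u)$. Then $\|y\|\le4$, so $|f(y)|\le4/n$ by (1). Consequently,
$$\kappa\Big(1-\frac4n\Big)+r\,\frac{|\phi(y)|}{\|\phi\|}\le p_n(u+y)\le N(u+y)\le\kappa\Big(1+\frac rn\Big).$$
Thus $|\phi(y)|\le10\|\phi\|/(rn)$. For $n$ large enough, both $z_f$ and $z_f+w$ therefore $(t/5)$-pin $\phi$.

By Lemma 2, the points $x=a+z_f$ and $x'=b+z_f+w$ satisfy
$$N(x-x')<t,\qquad N(Px-Px')>N(a-b)-t.$$
Both lie in $B_N(a,3)$. Since $t$ can be arbitrarily small, Theorem C follows with $L=6/r$. ∎
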